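\documentclass[10pt,onecolumn,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HY}{\bar{H}(Y)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\m}{\mathcal}

\begin{document}

\title{Variational Lower Bounds on the Entropy Rate of Binary Hidden Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 3pt
\maketitle

\begin{abstract}
Ordentlich, and later Kougang-Yombi and H\k{a}z{\l}a, bounded the entropy rate of a symmetric binary hidden Markov process from below by comparing the binary symmetric channel with erasure channels. We show that this entropy rate is exactly the minimum of an explicit convex quadratic functional on a Hilbert space. From this formula we derive an explicit lower bound that is strictly larger than both earlier bounds for every value of the parameters. Its error is of smaller order than theirs in each of the very noisy, fast transitions, high-SNR and rare transitions regimes. We also give lower bounds, computed from an explicit $N\times N$ matrix, that are within $7e^{-\sqrt{N/2}}$ bits of the entropy rate for all parameters simultaneously.
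\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $0<q,\alpha<\tfrac12$. Let $\{X_n\}$ be the stationary Markov chain on $\{0,1\}$ that changes state with probability $q$ at each step, and let
\begin{align*}
Y_n=X_n\oplus Z_n,
\end{align*}
where the $Z_n$ are i.i.d. $\mathrm{Bernoulli}(\alpha)$ and independent of the chain. Thus $\{Y_n\}$ is the chain seen through a binary symmetric channel (BSC). We study its entropy rate
\begin{align*}
\HY\triangleq\lim_{n\to\infty}\frac1n H(Y_1,\ldots,Y_n),
\end{align*}
for which no closed form is known. Logarithms are to base $2$, $h$ is the binary entropy function, $h^{-1}$ takes values in $[0,\frac12]$, and $a*b\triangleq a+b-2ab$. We write
\begin{align*}
\theta\triangleq1-2q,\qquad \rho\triangleq1-2\alpha,\qquad \lambda\triangleq\rho^2,\qquad B\triangleq\sqrt{1-\lambda},\qquad q^{*n}\triangleq\frac{1-\theta^n}{2}.
\end{align*}

Let $\varphi(t)\triangleq h(\alpha*h^{-1}(t))$. Mrs. Gerber's Lemma (MGL)~\cite{wz73} gives $\HY\geq\varphi(h(q))=h(\alpha*q)$. For $0<\kappa\leq1$ let $G$ be geometric with parameter $\kappa$, that is, $\Pr(G=g)=\kappa(1-\kappa)^{g-1}$ for $g\geq1$, and put $\beta(\kappa)\triangleq\E h(q^{*G})$. From an inequality of Samorodnitsky~\cite{sam16}, Ordentlich~\cite[Theorem 2]{ord16} obtained the stronger bound
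\begin{align}
\HY\geq\varphi(\beta(\lambda)).\label{eq:ord}
\end{align}
Kougang-Yombi and H\k{a}z{\l}a~\cite[Theorem 1.4]{kh24} compared the BSC with erasure channels of every capacity $\kappa$. In our notation, their result is
\begin{align}
\HY\geq K^*\triangleq\sup_{0<\kappa\leq1}K(\kappa),\qquad K(\kappa)\triangleq\kappa\beta(\kappa)+\mu(\kappa),\qquad \mu(\kappa)\triangleq\min_{0\leq t\leq1}\{\varphi(t)-\kappa t\}.\label{eq:kh}
\end{align}
They observed numerically that~\eqref{eq:kh} improves on~\eqref{eq:ord}, and it is the strongest bound of this kind that we know of.

Other explicit bounds appear in~\cite{ow11,os15}. Expansions of $\HY$ in particular regimes are found in~\cite{zkd05,hm07,pfi11,ow11}, and Peres and Quas~\cite[Theorem 1]{pq11} proved that, for fixed $\alpha$,
\begin{align}
\HY=h(\alpha)+h(q)-\Theta(q)\qquad\text{as }q\to0.\label{eq:pq}
\end{align}
For fixed parameters, $\HY$ can be approximated by the bounds of Birch~\cite{birch62} or by the algorithm in~\cite{ow11}. For the related problem of Lyapunov exponents, transfer operators on analytic functions give rapidly convergent approximations~\cite{pol10,jm19}, with error estimates that depend on how strongly the matrices contract.

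In this paper we replace the comparison with erasure channels by an identity, which expresses $\HY$ as the minimum of a quadratic functional (Proposition~\ref{prop:exact}). The underlying observation is that Bayesian updating by a BSC output is a self-adjoint operator of norm at most $B$ in a suitable inner product. The identity has three consequences.
\begin{itemize}
\item Theorem~\ref{thm:main} gives an explicit bound $L(\kappa,s)$, built from the same geometric random variable, with $L(\kappa,0)=K(\kappa)$ and
\begin{align*}
\varphi(\beta(\lambda))\leq K^*<\sup_{\kappa,s}L(\kappa,s)\leq\HY\qquad\text{for all }0<\alpha,q<\tfrac12.
\end{align*}
\item Theorem~\ref{thm:asym} shows that the single choice $L(\lambda,1)$, which needs no optimization, has an error of smaller order than that of $K^*$ in all four extreme regimes.
\item Theorem~\ref{thm:uniform} gives explicit lower bounds $L_N$ with $\HY-L_N\leq7e^{-\sqrt{N/2}}$ for all $\alpha$ and $q$. By contrast, the worst-case error of the $n$th Birch bound, which has exponentially many terms, is $\Omega(1/n)$.
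\end{itemize}
Only symmetric chains are treated.

\section{Preliminaries}\label{sec:prel}

Let $\gamma_k\triangleq\frac{\log e}{2k(2k-1)}$ for $k\geq1$. The Taylor series of $h$ at $\frac12$ reads
\begin{align*}
\Phi(t)\triangleq\sum_{k\geq1}\gamma_kt^k=1-h\left(\frac{1-\sqrt t}{2}\right),\qquad 0\leq t\leq1 .
\end{align*}
In particular $\sum_k\gamma_k=1$, $\Phi(\lambda)=1-h(\alpha)$, and
\begin{align}
\varphi(1-\Phi(t))=1-\Phi(\lambda t).\label{eq:phiPhi}
\end{align}

We need a quantitative form of the convexity of $\varphi$. On $[0,1)$ we have $\Phi'(t)=\gamma_1\int_0^1(1-ty^2)^{-1}dy$, a mixture of log-convex functions. Hence $\ell\triangleq\Phi''/\Phi'$ is nondecreasing, with $\ell(0)=\frac13$, and $\gamma_1\leq\Phi'(t)\leq\gamma_1/(1-t)$. Differentiating~\eqref{eq:phiPhi} and using $\gamma_1<1$ gives, for $0\leq t<1$,
\begin{align}
\varphi'(1-\Phi(t))&=\frac{\lambda\Phi'(\lambda t)}{\Phi'(t)}\in(0,\lambda],\label{eq:slope}\\
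\varphi''(1-\Phi(t))&=\frac{\lambda\Phi'(\lambda t)}{\Phi'(t)^2}\big(\ell(t)-\lambda\ell(\lambda t)\big)\geq\frac{\lambda(1-\lambda)(1-t)^2}{3}.\label{eq:curv}
\end{align}

Let $\m H$ be the Hilbert space of real sequences $a=(a_k)_{k\geq1}$ with inner product
\begin{align*}
\ip{a}{a'}\triangleq\sum_{k\geq1}\gamma_ka_ka'_k .
\end{align*}
It contains all bounded sequences. For $|x|\leq1$ let $b_x\triangleq(x^{2k})_{k\geq1}$, and put $\one\triangleq b_1$ and $v\triangleq b_\rho$. The map $x\mapsto b_x$ is continuous, $\|\one\|=1$, and $\ip{b_x}{b_y}=\Phi(x^2y^2)$. For $|x|\leq1$ and $|y|<1$ define
\begin{align*}
c(x,y)\triangleq\sum_{\sigma=\pm1}\frac{1+\sigma xy}{2}\,b_{(x+\sigma y)/(1+\sigma xy)} .
\end{align*}
This vector lists the even moments of the posterior mean of a uniform sign observed through two independent BSCs with correlations $x$ and $y$. It is even in each argument, and its first coordinate satisfies
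\begin{align}
1-c(x,\rho)_1=\frac{(1-\lambda)(1-x^2)}{1-\lambda x^2},\qquad\text{so that}\qquad \lambda\leq c(x,\rho)_1\leq\lambda+x^2.\label{eq:c1}
\end{align}

Describing symmetric channels by even moments, and pairing them with the weights $\gamma_k$, is standard in density evolution; see~\cite{kymp14}. The next proposition adds an operator norm bound. Its proof uses the classical M\"obius invariance of weighted Bergman norms~\cite{hkz00}.

\begin{proposition}\label{prop:T}
There are commuting self-adjoint operators $T_y$, $|y|<1$, on $\m H$ such that $\|T_y\|\leq\sqrt{1-y^2}$ and
\begin{align}
T_yb_x=c(x,y)-b_y\qquad\text{for all }|x|\leq1.\label{eq:Tb}
\end{align}
In particular $T_y\one=\one-b_y$, and therefore $\|\one-b_y\|\leq\sqrt{1-y^2}$.
\end{proposition}

\begin{proof}
Let $\m B$ be the Hilbert space of analytic functions $g(z)=\sum_ng_nz^n$ on the unit disk, with real coefficients and taken modulo affine functions, for which
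\begin{align}
\|g\|_{\m B}^2\triangleq\sum_{n\geq2}n(n-1)g_n^2=\frac1\pi\int_{|z|<1}|g''(z)|^2(1-|z|^2)\,d^2z<\infty.\label{eq:berg}
\end{align}
The two expressions agree because $\frac1\pi\int|z|^{2n-4}(1-|z|^2)\,d^2z=\frac1{n(n-1)}$. Define
\begin{align*}
m_y(z)\triangleq\frac{z+y}{1+yz},\qquad (V_yg)(z)\triangleq(1+yz)\,g(m_y(z)).
\end{align*}
The map $V_y$ sends affine functions to affine functions, and $(V_yg)''=(1-y^2)^2(1+yz)^{-3}g''(m_y)$. Since $|m_y'|=(1-y^2)|1+yz|^{-2}$ and $(1-|z|^2)|m_y'|=1-|m_y|^2$, we get
\begin{align*}
|(V_yg)''|^2(1-|z|^2)=(1-y^2)\,|g''(m_y)|^2(1-|m_y|^2)\,|m_y'|^2 .
\end{align*}
As $m_y$ is an automorphism of the disk, a change of variables in~\eqref{eq:berg} gives $\|V_yg\|_{\m B}^2=(1-y^2)\|g\|_{\m B}^2$.

Direct substitution gives $V_xV_y=(1+xy)V_{(x+y)/(1+xy)}$. So the $V_y$ commute, and $V_y/\sqrt{1-y^2}$ is an isometry with inverse $V_{-y}/\sqrt{1-y^2}$. Hence $V_y^*=V_{-y}$. The operators $S_y\triangleq\frac12(V_y+V_{-y})$ are therefore self-adjoint, commute, and have norm at most $\sqrt{1-y^2}$. If $g$ is even, then $S_yg$ is the even part of $V_yg$.

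The map $a\mapsto g_a(z)\triangleq\sum_k\gamma_ka_kz^{2k}$ is a bijection from $\m H$ onto the even subspace of $\m B$, and $\|g_a\|_{\m B}^2=\log e\cdot\|a\|^2$. Let $T_y$ be the operator on $\m H$ that corresponds to $S_y$, so that $g_{T_ya}=S_yg_a-(S_yg_a)(0)$. For real $|x|<1$ we have $g_a(x)=\ip{a}{b_x}$, and thus
\begin{align*}
\ip{a}{T_yb_x}=\ip{T_ya}{b_x}=(S_yg_a)(x)-(S_yg_a)(0)=\ip{a}{c(x,y)-b_y}
\end{align*}
for every $a\in\m H$. This proves~\eqref{eq:Tb} for $|x|<1$. The case $|x|=1$ follows by continuity, and $c(1,y)=\one$.
\end{proof}

The channel enters our formulas through the operators $Q\triangleq I-T_\rho$ and $R\triangleq Q-(1-B)I$. Proposition~\ref{prop:T} gives
\begin{align}
Q\one=v,\qquad 0\preceq R\preceq2B\,I.\label{eq:QR}
\end{align}

Call $f=\E b_U$ a \emph{moment vector} if $U$ is a random variable with $|U|\leq\theta$. Given such a $U$, let $U'$ be an independent copy, let $\sigma$ be a sign with $\Pr(\sigma=\pm1\,|\,U,U')=\frac12(1\pm UU')$, and define
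\begin{align}
M\triangleq\frac{U+\sigma U'}{1+\sigma UU'},\qquad \xi\triangleq1-\Phi(M^2).\label{eq:xi}
\end{align}
The law of $|M|$ depends only on that of $|U|$, and $|M|\leq2\theta/(1+\theta^2)$.

\begin{proposition}\label{prop:forms}
Every moment vector $f=\E b_U$ satisfies
\begin{align*}
\|\one-f\|^2=\E\xi,\qquad \ip{\one-f}{Q(\one-f)}=\E\varphi(\xi)-h(\alpha).
\end{align*}
\end{proposition}

\begin{proof}
Let $F$ be either $I$ or $Q$. It is self-adjoint and commutes with $T_y$, so
\begin{align*}
\ip{\one-b_y}{F(\one-b_x)}=\ip{T_y\one}{F(\one-b_x)}=\ip{F\one}{T_y(\one-b_x)}=\ip{F\one}{\one-c(x,y)}.
\end{align*}
Averaging over $(x,y)=(U,U')$ gives $\ip{\one-f}{F(\one-f)}=\E\ip{F\one}{\one-b_M}$. For $F=I$ this is $\E\xi$. For $F=Q$ it is $\Phi(\lambda)-\E\Phi(\lambda M^2)$, and~\eqref{eq:phiPhi} completes the proof.
\end{proof}

\section{Main Result}\label{sec:main}

The Markov chain enters through the positive diagonal operator $P$ and its resolvents $\Gamma_t\triangleq(P+(1-t)I)^{-1}$, $0\leq t\leq1$, given by
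\begin{align*}
(Pa)_k\triangleq(\theta^{-2k}-1)a_k,\qquad (\Gamma_ta)_k=\frac{\theta^{2k}}{1-t\theta^{2k}}\,a_k .
\end{align*}
The domain $\m D\triangleq\{a\in\m H:Pa\in\m H\}$ contains all moment vectors and the range of each $\Gamma_t$.

Extend the processes to all integer times and let $U_n\triangleq\E[(-1)^{X_n}|Y_{n-1},Y_{n-2},\ldots]$. This stationary sequence obeys the filtering recursion used by Blackwell~\cite{bla57}. Given the past outputs, $\sigma_n\triangleq(-1)^{Y_n}$ equals $\pm1$ with probability $\frac12(1\pm\rho U_n)$, and by Bayes' rule
\begin{align}
U_{n+1}=\theta\,\frac{U_n+\sigma_n\rho}{1+\sigma_n\rho U_n}.\label{eq:filter}
\end{align}
In particular $|U_0|\leq\theta$. Let $f^*\triangleq\E b_{U_0}$, and let $M^*,\xi^*$ be the variables~\eqref{eq:xi} for $U=U_0$.

We begin with an exact formula for $\HY$. The functional in it resembles the potential functionals of density evolution~\cite{kymp14}, and by~\eqref{eq:QR} it is strongly convex.

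\begin{proposition}\label{prop:exact}
We have $(P+Q)f^*=v$ and
\begin{align}
\HY=1-\ip{v}{f^*}=h(\alpha)+\min_{f\in\m D}J(f),\qquad J(f)\triangleq\ip{f}{Pf}+\ip{\one-f}{Q(\one-f)}.\label{eq:exact}
\end{align}
The minimum is attained at $f^*$.
\end{proposition}

\begin{proof}
By stationarity,
\begin{align*}
\HY=H(Y_0|Y_{-1},Y_{-2},\ldots)=1-\E\Phi(\lambda U_0^2)=1-\ip{v}{f^*}.
\end{align*}
By~\eqref{eq:filter} and~\eqref{eq:Tb},
\begin{align}
\theta^{-2k}f^*_k=\E c(U_0,\rho)_k=(v+T_\rho f^*)_k,\label{eq:fixed}
\end{align}
which is the equation $(P+Q)f^*=v$. Since $v=Q\one$, it can also be written as $Pf^*=Q(\one-f^*)$. Hence $J(f^*+d)=J(f^*)+\ip{d}{(P+Q)d}\geq J(f^*)$ for all $d\in\m D$, and
\begin{align*}
J(f^*)=\ip{\one}{Q(\one-f^*)}=\ip{v}{\one}-\ip{v}{f^*}=\HY-h(\alpha).
\end{align*}
\end{proof}

We now expand $J$ around the moment vector of an erasure channel. For $0<\kappa\leq1$ and $G$ geometric with parameter $\kappa$, define
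\begin{align}
f_k&\triangleq\E\theta^{2kG}=\frac{\kappa\theta^{2k}}{1-(1-\kappa)\theta^{2k}},\label{eq:f}\\
r_k&\triangleq\frac12\,\E\left[\frac{(\theta^G+\rho)^{2k}}{(1+\rho\theta^G)^{2k-1}}+\frac{(\theta^G-\rho)^{2k}}{(1-\rho\theta^G)^{2k-1}}\right]-\kappa-(1-\kappa)f_k,\label{eq:r}\\
A(\kappa)&\triangleq\E h\left(\alpha*q^{*G}\right)-\sum_{k\geq1}\gamma_kf_kr_k.\nonumber
\end{align}
The first term of~\eqref{eq:r} is $\E c(\theta^G,\rho)_k\in[0,1]$. Thus $|r_k|\leq1$, and the series here and in~\eqref{eq:main} converge geometrically.

\begin{theorem}\label{thm:main}
Let $0<\kappa\leq1$, $0\leq s\leq1$ and $t=sB+(1-s)(1-\kappa)$. Then
\begin{align}
\HY\geq L(\kappa,s)\triangleq(1-s)K(\kappa)+sA(\kappa)-s^2\sum_{k\geq1}\frac{\gamma_k\,\theta^{2k}\,r_k^2}{1-t\theta^{2k}}.\label{eq:main}
\end{align}
Moreover, the following hold for all $0<\alpha,q<\frac12$.
\begin{enumerate}
\item[(a)] For every $\kappa$, the difference $\Delta\triangleq A(\kappa)-K(\kappa)$ is positive. With $W\triangleq\ip{r}{\Gamma_1r}$ and $s=\Delta/(\Delta+2W)$,
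\begin{align*}
L(\kappa,s)\geq K(\kappa)+\frac{\Delta^2}{2\Delta+4W}.
\end{align*}
\item[(b)] $\varphi(\beta(\lambda))\leq K^*<\sup_{\kappa,s}L(\kappa,s)$.
\item[(c)] For every $\kappa$, with $w\triangleq\Gamma_Br$, we have $\HY-L(\kappa,1)\leq\ip{w}{Rw}\leq2B\|w\|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequence $f=\E b_{\theta^G}$ is a moment vector. Put $u\triangleq\one-f$ and $\delta\triangleq f^*-f$. By~\eqref{eq:Tb}, $Qu=\E c(\theta^G,\rho)-f$. Together with~\eqref{eq:f} and~\eqref{eq:r}, this gives
\begin{align}
Pf=\kappa u,\qquad r=(Q-\kappa I)u.\label{eq:Pf}
\end{align}
We evaluate $J(f^*)$ in two ways.

First, by~\eqref{eq:Pf} and $\ip{\one}{u}=\beta(\kappa)$,
\begin{align*}
\ip{f^*}{Pf^*}+\kappa\|\one-f^*\|^2=\kappa\beta(\kappa)+\ip{\delta}{(P+\kappa I)\delta}.
\end{align*}
Add $h(\alpha)+\ip{\one-f^*}{(Q-\kappa I)(\one-f^*)}$ to both sides. Propositions~\ref{prop:forms} and~\ref{prop:exact} yield
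\begin{align}
\HY=K(\kappa)+\ip{\delta}{(P+\kappa I)\delta}+\E\big[\varphi(\xi^*)-\kappa\xi^*-\mu(\kappa)\big].\label{eq:first}
\end{align}
The last term is nonnegative by the definition of $\mu$.

Second, $Pf=Qu-r$ gives $J(f)=\ip{v}{u}-\ip{f}{r}=A(\kappa)-h(\alpha)$. Therefore, for all $d\in\m D$,
\begin{align}
h(\alpha)+J(f+d)=A(\kappa)-2\ip{d}{r}+\ip{d}{(P+Q)d}.\label{eq:second}
\end{align}
For $d=\delta$ the left side is $\HY$.

Add $1-s$ times~\eqref{eq:first} to $s$ times~\eqref{eq:second} with $d=\delta$, and use $Q\succeq(1-B)I$. Since $(1-s)\kappa+s(1-B)=1-t$, we obtain
\begin{align*}
\HY&\geq(1-s)K(\kappa)+sA(\kappa)-2s\ip{\delta}{r}+\ip{\delta}{(P+(1-t)I)\delta}\\
&\geq(1-s)K(\kappa)+sA(\kappa)-s^2\ip{r}{\Gamma_tr},
\end{align*}
where the last step completes the square in each coordinate. This is~\eqref{eq:main}.

(a) Let $M,\xi$ be the variables~\eqref{eq:xi} for $U=\theta^G$. The computation that gave~\eqref{eq:first}, with $f$ in place of $f^*$, shows that
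\begin{align*}
\Delta=\E\big[\varphi(\xi)-\kappa\xi-\mu(\kappa)\big].
\end{align*}
By~\eqref{eq:curv}, $\varphi$ is strictly convex, so the integrand vanishes for only one value of $\xi$. The event $U=U'=\theta$ has probability $\kappa^2$, and on it $|M|$ takes each of the values $0$ and $2\theta/(1+\theta^2)$ with positive probability. So $\xi$ is not constant, and $\Delta>0$. Since $\Gamma_t\preceq\Gamma_1$, we have $L(\kappa,s)-K(\kappa)\geq s(\Delta-sW)$. For the stated $s$ this is at least $s\Delta/2$.

(b) Let $\kappa_0\triangleq\varphi'(\beta(\lambda))$, which lies in $(0,\lambda]$ by~\eqref{eq:slope}. By convexity, $\mu(\kappa_0)=\varphi(\beta(\lambda))-\kappa_0\beta(\lambda)$. By~\eqref{eq:f}, $\beta(\kappa)=1-\sum_k\gamma_kf_k$ is nonincreasing in $\kappa$. Hence
\begin{align*}
K(\kappa_0)=\varphi(\beta(\lambda))+\kappa_0\big(\beta(\kappa_0)-\beta(\lambda)\big)\geq\varphi(\beta(\lambda))>h(\alpha).
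\end{align*}
The function $K$ is continuous on $(0,1]$ and tends to $h(\alpha)$ as $\kappa\to0$. So the supremum $K^*$ is attained, and (a) applied at a maximizer gives the strict inequality.

(c) We have $(P+Q)w=r+Rw$. Taking $d=w$ in~\eqref{eq:second} and using~\eqref{eq:exact},
\begin{align*}
\HY\leq A(\kappa)-\ip{w}{r}+\ip{w}{Rw}=L(\kappa,1)+\ip{w}{Rw}.
\end{align*}
The remaining inequality follows from~\eqref{eq:QR}.
\end{proof}

\section{Asymptotic Analysis and Numerical Examples}\label{sec:asymptotics}

We now compare the optimized bound $K^*$ with the single member of our family that uses the geometric random variable of~\eqref{eq:ord}, namely
\begin{align*}
L(\lambda,1)=\E h\left(\alpha*q^{*G}\right)-\sum_{k\geq1}\gamma_kr_k\left(f_k+\frac{\theta^{2k}r_k}{1-B\theta^{2k}}\right),\qquad\kappa=\lambda .
\end{align*}
By Theorem~\ref{thm:main}(b), every lower estimate on the error of $K^*$ applies to~\eqref{eq:ord} as well.

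\begin{theorem}\label{thm:asym}
The following estimates hold. In each row the other parameter is fixed, and the implied constants may depend on it.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline
Regime & Limit & $\HY-K^*$ & $\HY-L(\lambda,1)$\\
\hline
very noisy & $\alpha=\frac12-\epsilon$, $\epsilon\to0$ & $\Omega(\epsilon^4)$ & $\m O(\epsilon^6)$\\
fast transitions & $q=\frac12-\epsilon$, $\epsilon\to0$ & $\Omega(\epsilon^4)$ & $\m O(\epsilon^8)$\\
high SNR & $\alpha\to0$ & $\Omega(\alpha)$ & $\m O(\alpha^{5/2})$\\
rare transitions & $q\to0$ & $\Omega(q\log\log\frac1q)$ & $\m O(q)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}[Proof of the estimates for $L(\lambda,1)$]
We apply Theorem~\ref{thm:main}(c) with $\kappa=\lambda$. Note that $|w_k|\leq\theta^{2k}|r_k|/(1-\theta^2)$.

\emph{Very noisy regime.} Here $\lambda=4\epsilon^2$. We have $r=(v-\lambda\one)-(Q-\lambda I)f$, with $\|v-\lambda\one\|\leq\lambda$ and $\|f\|\leq\lambda/(1-\theta^2)$. So $\|r\|=\m O(\lambda)$.

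Let $e_k$ be the $k$th coordinate sequence. The number $(T_\rho e_k)_k$ is the coefficient of $z^{2k}$ in $V_\rho z^{2k}$, which is the mean of $(1+\rho z)(m_\rho(z)/z)^{2k}$ over the unit circle. On the circle $m_\rho(z)/z=e^{-2i\psi}$, where $\psi\triangleq\arg(1+\rho z)$ satisfies $|\psi|\leq\arcsin\rho\leq\pi\rho/2$. The real part of the integrand is thus
\begin{align*}
|1+\rho z|\cos\big((4k-1)\psi\big)\geq|1+\rho z|-4\pi^2k^2\lambda .
\end{align*}
The mean of $|1+\rho z|$ is at least $1$, so $\ip{e_k}{Qe_k}\leq4\pi^2k^2\lambda\gamma_k$. Now use $R\preceq Q$, the triangle inequality for the norm defined by $Q$, and $\sqrt{\gamma_k}|r_k|\leq\|r\|$ to get
\begin{align*}
\ip{w}{Rw}^{1/2}\leq2\pi\sqrt\lambda\sum_kk\sqrt{\gamma_k}\,|w_k|\leq2\pi\sqrt\lambda\,\|r\|\sum_k\frac{k\theta^{2k}}{1-\theta^2}=\m O(\lambda^{3/2}).
\end{align*}

\emph{Fast transitions.} Here $\theta=2\epsilon$. By~\eqref{eq:c1}, with $x=\theta^G$,
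\begin{align*}
|r_1|=\E\,\frac{\lambda(1-\lambda)x^2(1-x^2)}{1-\lambda x^2}\leq\theta^2 .
\end{align*}
Since $|r_k|\leq1$ for $k\geq2$, we get $\|w\|^2=\m O(\theta^8)$.

\emph{High SNR.} Write $r_k=(1-\lambda)(1-f_k)-\E[1-c(\theta^G,\rho)_k]$. By~\eqref{eq:c1} and the inequality $1-m^{2k}\leq k(1-m^2)$, both terms lie in $[0,k(1-\lambda)]$. So $|r_k|\leq4k\alpha$ and $\|w\|=\m O(\alpha)$. As $B\leq2\sqrt\alpha$, we get $2B\|w\|^2=\m O(\alpha^{5/2})$.

\emph{Rare transitions.} By~\eqref{eq:f}, $0\leq u_k\leq(1-\theta^{2k})/\lambda$. Proposition~\ref{prop:T} gives $\|u\|\leq\|\one-b_\theta\|/\lambda\leq2\sqrt q/\lambda$. Hence $\|w\|\leq\|r\|/(1-B)\leq2\|u\|/(1-B)=\m O(\sqrt q)$.
\end{proof}

\begin{proof}[Proof of the estimates for $K^*$]
Since $\mu(\kappa)\leq\varphi(\E\xi^*)-\kappa\E\xi^*$, identity~\eqref{eq:first} gives, for every $\kappa$,
\begin{align}
\HY-K(\kappa)\geq\ip{\delta}{P\delta}+\E\varphi(\xi^*)-\varphi(\E\xi^*)\geq\ip{\delta}{P\delta}+\frac{\lambda(1-\lambda)}{6}\left(\frac{1-\theta^2}{1+\theta^2}\right)^4\mathrm{Var}(\xi^*).\label{eq:gapK}
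\end{align}
The second step uses~\eqref{eq:curv} and $|M^*|\leq2\theta/(1+\theta^2)$. We also have $f_1^*\geq\lambda\theta^2$, by~\eqref{eq:c1} and~\eqref{eq:fixed}.

\emph{Very noisy regime.} By~\eqref{eq:filter}, $|U_{n+1}|\leq\theta(|U_n|+\rho)$. So $|U_0|\leq\theta\rho/(1-\theta)$ almost surely, and $f_2^*=\m O(\lambda^2)$. Let $\nu\triangleq\theta^2(1-\theta^2)$. For every $\kappa$, \eqref{eq:f} gives $f_2\geq\kappa\theta^4\geq\nu f_1$. Therefore
\begin{align*}
\nu\delta_1-\delta_2\geq\nu f_1^*-f_2^*\geq\nu\theta^2\lambda-\m O(\lambda^2),
\end{align*}
and $\ip{\delta}{P\delta}=\Omega(\lambda^2)$ uniformly in $\kappa$.

\emph{Fast transitions.} By~\eqref{eq:filter}, $|U_0|/\theta=\rho+\m O(\theta)$ almost surely. So $(1-\xi^*)/\theta^2$ is bounded and converges in law to the uniform distribution on $\{0,4\gamma_1\lambda\}$. Thus $\mathrm{Var}(\xi^*)=\Omega(\theta^4)$, and~\eqref{eq:gapK} gives the claim.

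\emph{High SNR.} Since $\E U_0^2\geq\lambda\theta^2$ and $|U_0|\leq\theta$, we have $|U_0|\to\theta$ in probability. So $|M^*|$ converges in law to a variable equal to $0$ with probability $\frac12(1-\theta^2)$ and to $2\theta/(1+\theta^2)$ otherwise. Hence $\mathrm{Var}(\xi^*)$ has a positive limit, and the right side of~\eqref{eq:gapK} is $\Omega(1-\lambda)=\Omega(\alpha)$.

\emph{Rare transitions.} The function $p\log(e/p)$ is concave and increasing on $[0,1]$ and dominates $h(p)$. Since $\E q^{*G}\leq\min\{q/\kappa,1\}$, it follows that
\begin{align*}
\kappa\beta(\kappa)\leq q\log\frac{e\max\{\kappa,q\}}{q}.
\end{align*}
By concavity of $h$, for every $0<p\leq\frac12$,
\begin{align*}
\mu(\kappa)\leq h(\alpha*p)-\kappa h(p)\leq h(\alpha)+h'(\alpha)p-\kappa p\log(1/p).
\end{align*}
Let $\kappa_q\triangleq2(h'(\alpha)+1)/\log(1/q)$ and let $q$ be small. If $\kappa\geq\kappa_q$, the choice $p=\sqrt q$ gives $\mu(\kappa)\leq h(\alpha)-\sqrt q$, and so $K(\kappa)<h(\alpha)$. If $\kappa<\kappa_q$, then $\mu(\kappa)\leq h(\alpha)$ gives $K(\kappa)\leq h(\alpha)+q\log(e\kappa_q/q)$. Consequently
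\begin{align*}
K^*\leq h(\alpha)+q\log\frac1q-q\log\log\frac1q+\m O(q),
\end{align*}
and the claim follows from~\eqref{eq:pq}.
\end{proof}

\begin{remark}
In the very noisy regime $U_0^2=\m O(\lambda)$, so~\eqref{eq:c1} and~\eqref{eq:fixed} give $f_1^*=\theta^2(\lambda+f_1^*)+\m O(\lambda^2)$. Hence both $\HY$ and $L(\lambda,1)$ equal
\begin{align*}
1-8\log e\,\frac{\theta^2}{1-\theta^2}\,\epsilon^4+\m O(\epsilon^6).
\end{align*}
In~\cite[Theorem 3]{ord16} the coefficient of $-\epsilon^4$ is $16\sum_{k}\gamma_k\theta^{2k}/(1-\theta^{2k})$. The true coefficient is the first term of that series.
\end{remark}

As an illustration, on which no proof depends, evaluating the bounds at $\alpha=q=0.1$ gives the following rounded values.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
\hline
MGL & Bound~\eqref{eq:ord} & Bound~\eqref{eq:kh} & $L(\lambda,1)$ & $L(\frac12,1)$\\
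\hline
$0.680$ & $0.734$ & $0.752$ & $0.765$ & $0.7666$\\
\hline
\end{tabular}
\end{center}
For $\kappa=\frac12$, the error estimate $2B\|w\|^2$ of Theorem~\ref{thm:main}(c) is below $10^{-4}$.

\section{Uniformly Convergent Lower Bounds}\label{sec:uniform}

In this section we close the remaining gap at a rate that does not depend on $\alpha$ or $q$. Write $\Gamma\triangleq\Gamma_B$, so that $P+Q=\Gamma^{-1}+R$ and $\|\Gamma\|\leq1/(1-B)$. The following dual form of Proposition~\ref{prop:exact} turns every vector of $\m H$ into a lower bound.

\begin{proposition}\label{prop:dual}
For $a\in\m H$ let $\m L(a)\triangleq1-\ip{a}{Ra}-\ip{v-Ra}{\Gamma(v-Ra)}$. Then
\begin{align*}
0\leq\HY-\m L(a)\leq\frac{4\|a-f^*\|^2}{1-B}.
\end{align*}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exact}, $\Gamma(v-Rf^*)=f^*$. Substitute $a=f^*+d$. The terms linear in $d$ cancel, which leaves
\begin{align*}
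\m L(a)=1-\ip{v}{f^*}-\ip{d}{Rd}-\ip{Rd}{\Gamma Rd}.
\end{align*}
Here $1-\ip{v}{f^*}=\HY$. By~\eqref{eq:QR}, the last two inner products are nonnegative, and their sum is at most $\big(2B+\frac{4B^2}{1-B}\big)\|d\|^2\leq\frac{4}{1-B}\|d\|^2$.
\end{proof}

We maximize $\m L$ over a subspace of dimension $N$. For $1\leq i,j\leq N$ define
\begin{align*}
x_j&\triangleq\sqrt{\tanh\big(j/\sqrt{2N}\big)}, & \zeta_j&\triangleq Rb_{x_j}=Bb_{x_j}+v-c(x_j,\rho),\\
\mathbf z_j&\triangleq\ip{\zeta_j}{\Gamma v}, & \mathbf C_{ij}&\triangleq\ip{b_{x_i}}{\zeta_j}+\ip{\zeta_i}{\Gamma\zeta_j}.
\end{align*}
Each $\zeta_j$ is a linear combination of four vectors $b_x$. So all entries are given explicitly by
\begin{align*}
\ip{b_x}{b_y}=\Phi(x^2y^2),\qquad\ip{b_x}{\Gamma b_y}=\sum_{n\geq1}B^{n-1}\Phi(\theta^{2n}x^2y^2).
\end{align*}
Like $\beta(\lambda)$ in~\eqref{eq:ord}, the last expression is a geometrically weighted series of binary entropies. The choice of nodes, and the product estimate in the next proof, follow Newman's rational approximation of $|x|$~\cite{new64}.

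\begin{theorem}\label{thm:uniform}
Let $L_N\triangleq1-\ip{v}{\Gamma v}+\mathbf z^{\mathsf T}\mathbf C^{+}\mathbf z$, where $\mathbf C^+$ is the pseudoinverse of $\mathbf C$. For every $N\geq1$ and all $0<\alpha,q<\frac12$,
\begin{align*}
L_N\leq\HY\leq L_N+7e^{-\sqrt{N/2}}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\m V$ be the span of $b_{x_1},\ldots,b_{x_N}$. For $\mathbf p\in\mathbb R^N$,
\begin{align*}
\m L\Big(\sum_j\mathbf p_jb_{x_j}\Big)=1-\ip{v}{\Gamma v}+2\mathbf p^{\mathsf T}\mathbf z-\mathbf p^{\mathsf T}\mathbf C\mathbf p .
\end{align*}
This concave quadratic is bounded above by $\HY$. So $\mathbf z$ lies in the range of $\mathbf C$, and $L_N=\max_{a\in\m V}\m L(a)\leq\HY$.

Put $\Lambda\triangleq\sqrt{2N}$, $\tau\triangleq2/\Lambda$ and $y_j\triangleq e^{-j\tau}$. Then $N\tau=\Lambda$ and $t_j\triangleq x_j^2=(1-y_j)/(1+y_j)$. We claim that
\begin{align}
\mathrm{dist}(b_x,\m V)\leq\eta\triangleq1.6\,e^{-\Lambda/2}\qquad\text{for all }|x|\leq1.\label{eq:dist}
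\end{align}
If $|x|\geq x_N$, Proposition~\ref{prop:T} gives $\|b_x-b_{x_N}\|\leq\|\one-b_{x_N}\|\leq\sqrt{1-t_N}\leq\sqrt2\,e^{-\Lambda/2}$.

Otherwise let $t=x^2$ and $y=(1-t)/(1+t)\in(e^{-\Lambda},1]$. Since $\gamma_k\leq1$, the distance in~\eqref{eq:dist} is at most the corresponding distance in unweighted $\ell^2$. There the Gram entries are $t_it_j/(1-t_it_j)$, and the squared distance is a ratio of two Gram determinants. Cauchy's determinant formula gives
\begin{align*}
\mathrm{dist}(b_x,\m V)\leq\frac{t}{\sqrt{1-t^2}}\prod_{j=1}^N\frac{|t-t_j|}{1-tt_j}=\frac{1-y}{2\sqrt y}\prod_{j=1}^N\frac{|y-y_j|}{y+y_j}.
\end{align*}
Among the points $\tau,2\tau,\ldots,N\tau$, the $i$th closest to $-\ln y\in[0,N\tau)$ is at distance at most $i\tau$. The corresponding factor is at most $(1-e^{-i\tau})/(1+e^{-i\tau})\leq\exp(-2e^{-i\tau})$. Using $1/(e^\tau-1)\geq1/\tau-1/2$, we have
\begin{align*}
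2\sum_{i=1}^Ne^{-i\tau}=\frac{2(1-e^{-\Lambda})}{e^\tau-1}\geq(1-e^{-\Lambda})(\Lambda-1)\geq\Lambda-1-e^{-2}.
\end{align*}
So the distance is at most $\frac12e^{1+e^{-2}}e^{-\Lambda/2}<\eta$, which proves~\eqref{eq:dist}.

Since $f^*=\E b_{U_0}$ and the distance to a subspace is convex, $\mathrm{dist}(f^*,\m V)\leq\eta$. Proposition~\ref{prop:dual} then gives
\begin{align*}
\HY-L_N\leq\frac{4\eta^2}{1-B}.
\end{align*}
On the other hand, $L_N\geq\m L(0)$, $\HY\leq1$ and $\|v\|\leq\lambda=1-B^2$ give
\begin{align*}
\HY-L_N\leq\ip{v}{\Gamma v}\leq\frac{\lambda^2}{1-B}\leq4(1-B).
\end{align*}
The geometric mean of the two estimates is $4\eta=6.4\,e^{-\sqrt{N/2}}$.
\end{proof}

In particular, wherever any other lower bound, such as those of~\cite{ow11,os15}, is not exactly $\HY$, it is exceeded by $L_N$ for all large $N$.

\begin{remark}
The Birch bounds admit no comparable uniform estimate. As noted in~\cite{os15}, the $n$th of them satisfies $H(Y_n|Y_{n-1},\ldots,Y_1,X_0)\leq h(\alpha*q^{*n})$. Take $q=\lambda=1/(20n)$. Then
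\begin{align*}
h(\alpha*q^{*n})-h(\alpha)=\sum_k\gamma_k\lambda^k(1-\theta^{2kn})\leq4qn\lambda\Phi'(\lambda)\leq\frac{\gamma_1\lambda}{4}.
\end{align*}
By~\eqref{eq:c1} and~\eqref{eq:fixed}, $f_1^*\leq\lambda/(1-\theta^2)\leq\frac12$, so $\HY-h(\alpha)=\ip{v}{\one-f^*}\geq\gamma_1\lambda/2$. The error of the $n$th Birch bound at these parameters is therefore at least $\gamma_1/(80n)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{wz73} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, pp.~769--772, 1973.

\bibitem{sam16} A.~Samorodnitsky, ``On the entropy of a noisy function,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.

\bibitem{ord16} O.~Ordentlich, ``Novel lower bounds on the entropy rate of binary hidden Markov processes,'' in \emph{Proc. IEEE ISIT}, 2016; arXiv:1601.06453.

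\bibitem{kh24} D.~Kougang-Yombi and J.~H\k{a}z{\l}a, ``A quantitative version of more capable channel comparison,'' arXiv:2401.14214, 2024.

\bibitem{ow11} E.~Ordentlich and T.~Weissman, ``Bounds on the entropy rate of binary hidden Markov processes,'' in \emph{Entropy of Hidden Markov Processes and Connections to Dynamical Systems}. Cambridge Univ. Press, 2011.

\bibitem{os15} O.~Ordentlich and O.~Shayevitz, ``Minimum MS. E. Gerber's lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015; arXiv:1506.00253.

\bibitem{zkd05} O.~Zuk, I.~Kanter, and E.~Domany, ``The entropy of a binary hidden Markov process,'' \emph{J. Stat. Phys.}, vol.~121, 2005; arXiv:cs/0507060.

\bibitem{hm07} G.~Han and B.~Marcus, ``Derivatives of entropy rate in special families of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~7, 2007; arXiv:cs/0603059.

\bibitem{pfi11} H.~D. Pfister, ``The capacity of finite-state channels in the high-noise regime,'' in the same volume as~\cite{ow11}; arXiv:1001.1214.

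\bibitem{pq11} Y.~Peres and A.~Quas, ``Entropy rate for hidden Markov chains with rare transitions,'' in the same volume as~\cite{ow11}; arXiv:1012.2086.

\bibitem{birch62} J.~J. Birch, ``Approximations for the entropy for functions of Markov chains,'' \emph{Ann. Math. Statist.}, vol.~33, 1962.

\bibitem{pol10} M.~Pollicott, ``Maximal Lyapunov exponents for random matrix products,'' \emph{Invent. Math.}, vol.~181, 2010.

\bibitem{jm19} N.~Jurga and I.~Morris, ``Effective estimates on the top Lyapunov exponent for random matrix products,'' arXiv:1901.10944, 2019.

\bibitem{kymp14} S.~Kumar, A.~J. Young, N.~Macris, and H.~D. Pfister, ``Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, 2014.

\bibitem{hkz00} H.~Hedenmalm, B.~Korenblum, and K.~Zhu, \emph{Theory of Bergman Spaces}. Springer, 2000.

\bibitem{bla57} D.~Blackwell, ``The entropy of functions of finite-state Markov chains,'' in \emph{Trans. First Prague Conf. Information Theory, Statistical Decision Functions, Random Processes}, 1957, pp.~13--20.

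\bibitem{new64} D.~J. Newman, ``Rational approximation to $|x|$,'' \emph{Michigan Math. J.}, vol.~11, pp.~11--14, 1964.

\end{thebibliography}

\end{document}
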